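# Spanning times in ballistic deposition of complex shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice shapes fall at random on a flat substrate and stick at first contact. We study the number $N_L$ of objects needed to connect the two sides of a strip of $L$ columns. For every finite mirror-symmetric family of shapes, a parity test on contact heights decides between two laws: either $N_L=L(\log L)^{1+o(1)}$, or $N_L$ is at least of order $L^2$. Standard ballistic deposition obeys the first law. Its mean height at percolation is therefore $(\log L)^{1+o(1)}$, and the exponent $1.52$ reported from simulations is not the asymptotic one.

## 1. Introduction

The amount of material needed to connect two sides of a deposit measures how readily its constituents make contact. DaSilva, Barbosa, Oliveira and Costa [1] proposed this quantity, together with surface roughness, as a descriptor of neuronal shape. They simulated the ballistic deposition of digitized objects on a lattice of fixed size and recorded the number of objects present at percolation. To interpret that number, one needs to know how it depends on the width of the lattice and on the shape.

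The dependence on width was measured for single pixels by Lebovka, Manna, Tarafdar and Vygornitskii [2]. Using periodic substrates of length up to $2^{17}$, they found a mean height at percolation proportional to $(\ln L)^\gamma$, with $\gamma=1.52\pm0.02$. Rigorous work has concentrated on the surface: its growth velocity [3], lower bounds on its fluctuations [4], stationary states [5] and, recently, a linear variance bound [6]. The crevices beneath the surface were studied by scaling arguments in [7]. We know of no earlier rigorous determination of the percolation exponent, even for single pixels.

Here we prove that $\gamma=1$ for single pixels and for every mirror-symmetric family of lattice shapes, apart from an explicit class in which the percolation time is at least linear in $L$. The main estimate concerns the crack between two neighboring clusters. A crack is hard to close because one side can form a high overhang that advances without touching the other side. We show that this cannot go on for long without making the deposit grow faster than its known velocity.

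Several tools are borrowed. The path representation follows Penrose [4]. Lemma 1 uses the martingale of Aldous [8], applied to ballistic deposition by Sudijono [6], and a doubling argument in the manner of Alexander [9]. The crack is a competition interface as in [10], and crossing paths are compared as in [11]. Small changes of measure along a path appear in [12, 13]. Proposition 4 is a weak regularity statement for the growth velocity. Stronger statements of this kind have recently been obtained for first- and last-passage percolation with independent weights [14, 15], but they do not cover the present model and are not used.

Section 2 describes the model and the basic estimates. Section 3 states and proves the results.

## 2. Methodology

**The model.** A *shape* is a finite edge-connected set of pixels in $\mathbb Z^2$. Fix a finite family of shapes $\sigma$, with frequencies $\nu_\sigma>0$ summing to one. The digitized rotations of an object are an example. The family is *mirror symmetric* if reflection in a vertical axis preserves the frequencies. Constants $c,C>0$ may depend on the family and on parameters already fixed.

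A *position* $p$ is a shape together with a horizontal translation. Pieces arrive at the positions according to independent Poisson processes of rates $\nu_\sigma$. A piece falls vertically until it shares an edge with the deposit or with the substrate, which is row $0$.

A piece at $p$ *writes* the interval $W_p$ of columns that it occupies. It *reads* the interval $R_p$, which is $W_p$ extended by one column on each side. When it is at level $g$, its lowest and highest pixels in column $y$ have heights $g+\beta_p(y)$ and $g+\tau_p(y)$. Setting $\beta_p=+\infty$ outside $W_p$, put
$$b_p(x)=\min\{\beta_p(x)-1,\ \beta_p(x-1),\ \beta_p(x+1)\}.$$
The column heights start from $h(x,0)=0$, and an arrival at $p$ performs
$$g=\max_{x\in R_p}\,[h(x)-b_p(x)],\qquad h(y)\leftarrow g+\tau_p(y)\quad(y\in W_p).\tag{1}$$
The piece touches the top pixel of every column attaining the maximum. A bare column can attain it only through vertical contact. The family consisting of one pixel gives standard ballistic deposition.

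Let $T_L$ be the first time at which the deposit, without the substrate, contains an edge-connected path from column $1$ to column $L$. At that time, let $N_L$ be the number of pieces dropped over these columns and $\bar h_L$ their mean height. The arrivals may be independent on all of $\mathbb Z$, or $L$-periodic as in [2].

**Parity.** When $W_p\cap R_{p'}\ne\emptyset$, a piece at $p'$ falling on a piece at $p$ stops at the relative level
$$J(p,p')=\max_{x\in W_p\cap R_{p'}}[\tau_p(x)-b_{p'}(x)].$$
A *closed chain* is a sequence $p_0,\dots,p_k=p_0$ of such pairs, and its *sum* is $\sum_iJ(p_{i-1},p_i)$. The family is *even* if all these sums are even, and *odd* otherwise.

For two copies of one shape at horizontal offset $j$, write $J(j)$. This is maximal exactly when a pixel of the top row of the lower copy is directly below a pixel of the bottom row of the upper copy. Let $j_-$ and $j_+$ be the extreme maximizing offsets. One column further out these pixels touch laterally, so
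$$J(j_--1)=J(j_++1)=\max J-1.\tag{2}$$
Replacing the two steps $j_-,j_+$ of a closed chain by $j_--1,j_++1$ lowers its sum by $2$. Hence the sums of an odd family have greatest common divisor $1$.

**Paths.** A *path* moves forward in time and stays in its column except when it *uses* an arriving piece. It then enters from $x\in R_p$, leaves at $y\in W_p$, and gains $\tau_p(y)-b_p(x)$. Its weight $w$ is the sum of these gains. By (1), $h(x,t)$ is the largest weight of a path from time $0$ to $(x,t)$. A maximizing path is a *geodesic*. We need three elementary facts.

1. Using a piece with $x=y$ gains at least $1$. Maximizing paths are therefore *full*: they use every piece that writes their current column. Two full paths that change order must share a piece or a space-time point. Their later parts can be exchanged there without changing the total weight.

2. Counting sequences of arrivals gives
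$$\mathbb P(\text{some path of duration }d\text{ from or to a given point uses }\ge k\text{ pieces})\le (Cd)^k/k!.\tag{3}$$

3. The columns reachable from a point form an interval. Its right end, the *front*, is a compound Poisson process with bounded jumps and mean speed $u_*>0$.

The remaining estimates of this section assume mirror symmetry. Let $\Delta(\pi)$ be the initial column of a path $\pi$ minus its final column. Let $\Delta_\pi(d)$ be the same quantity for its last $d$ time units. For a *tilt* $a\in\mathbb R$, let $Z_a(t)$ be the maximum of $w+a\Delta$ over paths of duration $t$ ending at a given point. A maximizer is an *$a$-geodesic*.

**Lemma 1.** *There is an even convex function $f$ such that $\mathbb EZ_a(t)\le f(a)t$. For each $a$, all $t\ge2$ and all $x\ge C\sqrt t\log t$,*
$$\mathbb P(|Z_a(t)-f(a)t|\ge x)\le Ce^{-cx^2/(t+x)}.$$

*Proof.* Reveal the arrivals backward from the endpoint. The best weights from the various columns form an increasing, order-preserving Markov chain with finitely many finite entries. Let $\zeta_n$ be the time at which $Z_a$ reaches $n$, and put $m(n)=\mathbb E\zeta_n$. Each arrival writing a maximizing column raises $Z_a$ by at least $1$, so $m(n)\le n+1$.

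Let $V$ be the expected remaining time as a function of the state, and let $\delta_p$ be its decrease upon an arrival at $p$. Monotonicity gives $\delta_p\ge0$. Before $\zeta_n$, first-step analysis gives $\sum_p\nu_p\delta_p=1$. The martingale $\mathbb E[\zeta_n\mid\mathcal F_t]$ thus has bounded jumps, and its predictable quadratic variation is at most $Ct$. Bernstein's inequality for martingales yields
$$\mathbb P(|\zeta_n-m(n)|\ge x)\le2e^{-cx^2/(m(n)+x)}.\tag{4}$$

Restarting from a maximizing column shows that $m$ is subadditive. Hence $m(n)\ge\mu n$, where $\mu=\lim m(n)/n$, and $\mu>0$ by (3).

For the converse, take $t=m(n)-C\sqrt n\log n$. By (4), $\mathbb P(Z_a(t)\ge n)\le n^{-3}$. Split a path of duration $2t$ at its midpoint, and use (3) to restrict the midpoint to $Cn$ columns. This gives $\mathbb P(Z_a(2t)\ge2n)\le Cn^{-2}$, so $m(2n)\ge2m(n)-C\sqrt n\log n$. Iteration gives $m(n)\le\mu n+C\sqrt n\log n$.

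The tail bound follows from (4), with $f(a)=1/\mu$. Convexity and evenness pass to the limit. Finally $\mathbb EZ_a(t)$ is superadditive, so it is at most $f(a)t$. ∎

The *score* of a path of duration $d$ is $S_a=w+a\Delta-f(a)d$. It is additive under concatenation.

A piece is *fresh* from its arrival until the next arrival whose reading interval meets its own. The *fresh time* of a path is the total time, before the path ends, during which the pieces that it uses are fresh.

A *box of scale $s$* has half-height $10s$ and half-width $Ks$. The constant $K$ is large enough for the box to contain all the points used in the arguments below. Fix a finite set of tilts, take $(\log s)^2\le q\le\sqrt s$, and put
$$e(d)=q\sqrt d+q^2.$$
The box is *good* if the following hold for every point $z=(x,t)$ in it and every $d\le10s$.

- **(G1)** For each of the tilts, the maximal score of a path of duration $d$ ending at $z$ lies in $[-e(d),e(d)]$.
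- **(G2)** The interval reachable from $z$ in time $d$ has its ends within $e(d)$ of $x\pm u_*d$.
- **(G3)** Every path of duration $d$ from or to $z$ uses at most $C(d+q^2)$ pieces.
- **(G4)** Every full path of duration $d$ ending at $z$ has fresh time at least $cd-q^2$.

**Lemma 2.** *A box is good with probability at least $1-Ce^{-cq^2}$. This event depends only on arrivals within distance $Cs$ of the box.*

*Proof.* By monotonicity it suffices to treat integer times with slightly smaller errors, and there are polynomially many cases. Conditions (G1)–(G3) follow from Lemma 1, Bernstein's inequality for the fronts, and (3). Locality follows from (G3).

For (G4), cut space-time into squares of side $K_0$, and widen each square horizontally by a large multiple of $K_0$. Call the square *open* if three conditions hold in the widened rectangle:

- every column is written during the first half of the time;
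- no two arrivals are within time $\kappa_0$ of each other;
- no path from the square comes near the vertical sides.

A full path that is in an open square at its initial time collects fresh time at least $\kappa_0$ there. Taking $K_0$ large and then $\kappa_0$ small makes closed squares arbitrarily unlikely. Different rows of squares are independent.

Paths ending at $z$ and using at most $Cd$ pieces have at most $C^{d/K_0}$ sequences of squares, with $C$ independent of $K_0$. A union bound shows that, with probability $1-Ce^{-cd}$, at least half the squares on each sequence are open. ∎

A *duplicate* is an extra arrival at the position of a fresh piece. By (1), it lands on that piece and raises its columns by the constant $J(p,p)$. Inserting it therefore raises every later height by at most $m_*=\max_pJ(p,p)$. It also adds at least $1$ to every path that uses the copied piece and is still running.

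**Lemma 3.** *Let $\Gamma_t$ be a predictable set of positions that is unaffected by inserting duplicates in it, with $\int|\Gamma_t|\,dt\le A$ for a constant $A\ge1$. Insert duplicates at rate $\theta\nu_p$ at each position $p\in\Gamma_t$ carrying a fresh piece, where $\theta\le A^{-1/2}$. The resulting law $\mathbb P_\theta$ satisfies $\mathbb P(E)\ge c_k\mathbb P_\theta(E)^k$ for every event $E$ and every $k>1$.*

*Proof.* Two positions with intersecting reading intervals cannot carry fresh pieces simultaneously. Duplicates therefore do not change which positions carry fresh pieces. Under $\mathbb P_\theta$, the intensity is thus multiplied by $1+\theta$ on a predictable set of measure at most $A$. Every fixed moment of the likelihood ratio is at most $\exp(C\theta^2A)$. Apply Hölder's inequality. ∎

## 3. Results and Discussion

**Theorem 1.** *Let $L\to\infty$.*

*(a) Suppose the family is odd and mirror symmetric, with mean width $\lambda=\sum_\sigma\nu_\sigma|W_\sigma|$. For every $\varepsilon>0$, with probability tending to one,*
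$$(1-\varepsilon)\lambda^{-1}\log L\le T_L\le(\log L)^{1+\varepsilon}.$$
*Moreover, $N_L=L(\log L)^{1+o(1)}$ and $\bar h_L=(\log L)^{1+o(1)}$ in probability.*

*(b) If the family is even, then $\limsup_L\mathbb P(T_L\le\delta L)\le Ce^{-c/\delta}$ for all $\delta>0$. In particular, $N_L$ is at least of order $L^2$.*

Simple prototypes illustrate both cases. A single pixel has $J(0)=1$ and is odd. A family is also odd if one of its shapes has two adjacent pixels in its top row. Indeed, two consecutive offsets $j,j+1$ are then maximizing, and replacing the steps $j+1,j_+$ by $j,j_++1$ changes a sum by $1$.

The diamond with centered columns of heights $1,3,1$ has $J(0)=3$ and is odd. The diamond with heights $2,4,2$ has $J(j)=4-|j|$ and is even. These two similar shapes therefore percolate on entirely different scales.

To describe the main estimate, color the substrate columns $x\le0$ *left* and the others *right*. A new piece, and the columns that it writes, take the color of the columns attaining the maximum in (1). If both colors attain it, there is a *tie*, and we continue by choosing left.

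By induction, the left columns are those with $x\le X_t$, where $X_0=0$. We call $X_t$ the *crack*. It moves only when a piece *straddles* it, that is, reads both $X_t$ and $X_t+1$. Until the first tie, geodesics keep their color. The first tie creates a cluster resting on the substrate on both sides of the bond $\{0,1\}$.

**Theorem 2.** *For an odd mirror-symmetric family, every $\varepsilon>0$ and all large $T$,*
$$e^{-CT}\le\mathbb P(\text{no tie occurs by time }T)\le e^{-T^{1-\varepsilon}}.$$

The lower bound is the probability that no piece straddles the crack. Before proving the upper bound, we deduce Theorem 1.

*Proof of Theorem 1(a).* A column is empty at time $t$ with probability $e^{-\lambda t}$, and these events are independent for sufficiently separated columns. Thus $\mathbb P(T_L\le t)\le\exp(-cLe^{-\lambda t})$, which gives the lower bound.

Take $t=(\log L)^{1+\varepsilon}$ and apply Theorem 2, with a smaller $\varepsilon$, to each bond between columns $1$ and $L$. By (3), periodicity changes each probability by at most $e^{-cL}$. With probability tending to one, every bond lies in the *base* of a cluster, meaning the interval spanned by its contacts with the substrate.

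By planarity, the bases of distinct clusters are nested or disjoint. Bases containing adjacent bonds intersect, so one base contains all the bonds. That cluster crosses the strip.

The law of large numbers gives $N_L\sim LT_L$. Counting pixels gives $\bar h_L\ge cT_L$, and (3) gives $\bar h_L\le C(T_L+\log L)$. ∎

Suppose instead that pieces are dropped only over $[1,L]$, as in [1]. For a bond at distance $j$ from the ends, apply Theorem 2 up to time $\min(t,cj)$. The errors are summable in $j$. Part (a) therefore also holds for crossings from column $d$ to column $L-d$, provided $d\to\infty$ and $d=o(L)$.

*Proof of Theorem 1(b).* Since all closed sums are even, there is a function $\phi$ on positions with $J(p,p')\equiv\phi(p')-\phi(p)\pmod2$. Give a piece at position $p$ and level $g$ the *class* $g-\phi(p)\bmod2$. Touching pieces have the same class.

The function $\phi$ is unique up to a constant, so translation by one column changes it by a constant. By (2), this constant is $1$. Translating all arrivals by one column therefore exchanges the classes. Consequently, at time $t$, each class is on top of column $x$ or $x+1$ with probability at least $(1-e^{-\lambda t})/2$.

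Take $t=\delta L$ with $\delta$ small. In the middle third of the strip, choose $\lfloor c/\delta\rfloor$ pairs of adjacent columns, separated by a large multiple of $t$. By (3), their heights and geodesics are determined by disjoint sets of arrivals, outside an event of probability $o(1)$. Both classes then appear on top, except with probability $Ce^{-c/\delta}+o(1)$.

The pieces of a geodesic, together with the empty ray above its endpoint, block every crossing of the other class. Hence neither class crosses. ∎

**The growth velocity.** From now on the family is odd and mirror symmetric. We first need many distinct propagation speeds.

**Proposition 4.** *The derivative $f'$ takes infinitely many values in $(0,u_*)$.*

*Proof.* Conditions (G1)–(G3) show that $f$ is $u_*$-Lipschitz and that $f(a)\ge u_*|a|-C$. If the assertion fails, $f$ is therefore piecewise affine and has a vertex $a$. Let its slopes on $[a-2\eta,a]$ and $[a,a+2\eta]$ be $v_1<v_2$. We construct paths of positive score $S_a$, contradicting Lemma 1. An *overwhelming* probability is one that is $1-O(t^{-k})$ for every $k$.

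*Step 1: a geodesic is nearly straight.* Let $t$ be a large integer. Work in a good box of scale $t^2$, with $q=(\log t^2)^2$. For a path of duration $d$, put $y=\Delta-v_2d$. Since $f$ is affine on $[a,a+2\eta]$,
$$S_{a+\eta}=S_a+\eta y=S_{a+2\eta}-\eta y\le e(d)-\eta|y|.$$

Let $\pi$ be an $(a+\eta)$-geodesic of duration $t^2$ ending at $(0,t^2)$. Its score $S_{a+\eta}$ is at least $-e(t^2)$. By Cauchy–Schwarz, every division of $\pi$ into $k\le3t$ subpaths satisfies
$$\sum_i|y_i|\le Cqt\sqrt k.\tag{5}$$
In particular, $S_a(\pi)\ge-Cqt$.

Cut $\pi$ into $t$ blocks of duration $t$. The *width* of a block is the oscillation on it of $\psi(r)=\pi(r)-v_2(t^2-r)$. By (5), at most $Cq^2t^{2-2\alpha}$ blocks have width exceeding $t^\alpha$.

*Step 2: favorable tubes are not too rare.* An *$\alpha$-tube* based at the integer point $(x_0,t_0)$ is
$$\{(x,t_0+r):0\le r\le t,\ |x-x_0+v_2r|\le2t^\alpha\}.$$
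Call it *favorable* if it contains a path of duration $t$ with $S_a\ge-t^{(1-\alpha)/2-0.01}$. We claim that, for at least one $\alpha\in\{0.55,0.68\}$, a tube is favorable with probability at least $t^{\alpha-0.99}$.

Suppose not. To the block starting at time $it$, assign the tube based at column $\lfloor jt^\alpha+v_2(t^2-it)\rfloor$, where $j$ is the integer nearest to $\psi(it)/t^\alpha$. This tube contains the block if the width is at most $t^\alpha$.

Put $k=\lceil t^{0.7}\rceil$. There are at most $(Ct^{0.3})^k$ choices of $k$ blocks. By (5), their indices $j$ have at most $[C(1+qt^{0.65-\alpha})]^k$ possible values. Tubes in different blocks are independent. The probability that the box is good and $k$ assigned tubes are favorable is thus at most
$$\left[Ct^{0.3}(1+qt^{0.65-\alpha})t^{\alpha-0.99}\right]^k,$$
which tends to zero for both values of $\alpha$.

With probability tending to one, all but $3t^{0.7}$ blocks therefore have width at most $t^{0.68}$ and both assigned tubes unfavorable. These blocks have negative score. At least $t/2$ of them also have width at most $t^{0.55}$, and hence score below $-t^{0.215}$. Each remaining block scores at most $2q\sqrt t$. It follows that
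$$S_a(\pi)\le-\tfrac12t^{1.215}+6qt^{1.2},$$
contradicting Step 1.

*Step 3: making the score positive.* Apply Lemma 3 to the positions meeting a tube, with $\theta=ct^{-(1+\alpha)/2}$. A favorable path may be taken full. By (G4), duplicates add at least $ct^{(1-\alpha)/2}$ to its score with overwhelming probability.

Taking exponent $1.001$ in Lemma 3, we find that under the original law the tube contains a path of duration $t$ with $S_a\ge t^{0.15}$ with probability at least $t^{\alpha-0.995}$. There are $ct^{0.997-\alpha}$ independent tubes based within distance $t^{0.997}$ of any column. With overwhelming probability, one of them contains such a path. The same argument applies with $v_1$ in place of $v_2$.

*Step 4: joining the tubes.* Let $I$ be the middle half of $[v_1,v_2]$, and let $\bar v$ be its midpoint. Let $\mathcal R(\chi)$ be the following statement: two given integer points at time distance $t$, with $\Delta/t\in I$, are joined with overwhelming probability by a path with $S_a\ge-Ct^\chi$. Since $I\subset(-u_*,u_*)$, conditions (G2) and (G3) give $\mathcal R(1)$.

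Assume $\mathcal R(\chi)$ and put $t'=\lceil t^{0.998}\rceil$. Choose integers $t_1,t_2\ge t/5$ with
$$t_1+t_2+3t'=t,\qquad v_1t_1+v_2t_2+3\bar vt'=\Delta+O(1).$$
Consider the broken line whose five parts have durations $t',t_1,t',t_2,t'$ and directions $\bar v,v_1,\bar v,v_2,\bar v$.

Step 3 supplies paths within $O(t^{0.997})$ of its second and fourth parts. The three connections still needed have directions in $I$. They are supplied by $\mathcal R(\chi)$ and a union bound over their possible endpoints. The total score is at least
$$ct^{0.15}-Ct^{0.998\chi}.$$
This proves $\mathcal R(0.998\chi)$. After finitely many repetitions, the displayed score is at least $ct^{0.15}/2$. Since $Z_a\ge0$ always, we obtain $\mathbb EZ_a(t)>f(a)t$ for large $t$, contradicting Lemma 1. ∎

**Geodesics near an overhang.** Fix $\varepsilon\in(0,0.01)$ and $n=\lceil4/\varepsilon\rceil+10$. Proposition 4 provides positive differentiability points $a_j$ of $f$ and numbers $u_j$ with
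$$0\le f'(0+)<u_0<f'(a_0)<u_1<\dots<u_n<f'(a_n)<u_{n+1}<u_*.$$
In particular, $c_*:=f(a_0)-f(0)>0$.

Choose $\eta>0$ so that both difference quotients of step $\eta$ at $a_j$ lie in $(u_j,u_{j+1})$, and those at $0$ lie in $(-u_0,u_0)$. Good boxes now refer to the tilts $0,\pm a_j$ and their shifts by $\pm\eta$.

**Lemma 5.** *There are constants $\kappa,C_1>0$ such that the following statements and their mirror images hold in a good box. Here $\gamma$ is a geodesic to $z=(x,t)$, and $d\le D\le t$.*

*(a) If $e(D)\le\kappa d$, every $a_j$-geodesic $\pi$ of duration $D$ has $u_jd<\Delta_\pi(d)<u_{j+1}d$. Every $0$-geodesic of duration $D$ has $|\Delta_\pi(d)|<u_0d$.*

*(b) If $e(D)\le\kappa d$ and $\Delta_\gamma(d)\ge u_{j+1}d$, then $\Delta_\gamma(D)\ge u_jD$.*

*(c) Let $z'=(x',t')$ satisfy $t'\le t$, $\gamma(t')\ge x'$ and $|x-x'|+t-t'\le\kappa d$. If $e(d)\le\kappa d$ and $h(z)-h(z')>C_1d$, then $\Delta_\gamma(d)\ge u_{n+1}d$.*

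*(d) If $\Delta_\gamma(D)\ge u_2D$, $s\le\kappa D$ and $e(2D)\le\kappa s$, then for $-u_0s\le x'-x\le(u_*+1)s$,*
$$h(x',t+s)\ge h(z)+f(a_0)s+a_0(x'-x)-2e(2D).$$

*Proof.* (a) By (G1), the last $d$ units of an $a$-geodesic have $S_a\ge-2e(D)$ and $S_{a\pm\eta}\le e(D)$. Subtracting places $\Delta_\pi(d)/d$ between the two difference quotients at $a$, up to an error $3\kappa/\eta$.

(b) Suppose the conclusion fails. By (a), an $a_j$-geodesic of duration $D$ to $z$ is to the right of $\gamma$ at time $t-D$ and to its left at time $t-d$. Replace its part after a crossing by that of $\gamma$. The result is another $a_j$-geodesic, and it violates (a).

(c) Suppose the conclusion fails. Consider the interval reachable at time $t'$ from $(\gamma(t-d),t-d)$. It contains $\gamma(t')\ge x'$. By (G2), its left end is at most
$$x+u_{n+1}d-u_*(1-\kappa)d+\kappa d\le x'.$$
Thus both $z$ and $z'$ are reachable from this point of $\gamma$. By (G3), both paths have weights $O(d)$, so $h(z)-h(z')\le C_1d$.

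(d) Let $\pi$ be an $a_0$-geodesic of duration $D+s$ to $(x',t+s)$. By (a), it is to the right of $\gamma$ at time $t$ and, for small $\kappa$, to its left at time $t-D$. Let $\pi'$ follow $\pi$ until a crossing and then follow $\gamma$ to $z$. Exchanging the later parts gives
$$h(x',t+s)-h(z)\ge w(\pi)-w(\pi').$$
The paths $\pi$ and $\pi'$ start at the same point. Use $S_{a_0}(\pi)\ge-e(2D)$ and $S_{a_0}(\pi')\le e(2D)$. ∎

**Opportunities to close the crack.** For a large constant $\ell$, define
$$H_t=\max\{h(X_t,t),h(X_t+1,t)\},\qquad G_t^+=h(X_t,t)-\max_{X_t<x\le X_t+\ell}h(x,t).$$
Let $G_t^-$ be the mirror image of $G_t^+$. Call $t$ *$M$-regular* if $h(x,t)\le H_t+M$ for $X_t-\ell<x\le X_t+\ell$.

We also fix a large constant $C_0$. When $G^+\ge C_0$, every straddling piece is won strictly by the left, so the crack moves as a front.

**Lemma 6.** *For suitable $\ell,C_0$ and every $M$, a tie occurs within two time units with conditional probability at least $c(M)>0$ in either of these situations:*

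*(i) $C_0\le G_t^+\le M$;*

*(ii) $t$ is $M$-regular and $\max(G_t^+,G_t^-)\le M$.*

*Proof.* It suffices to exhibit a sequence of boundedly many arrivals producing a tie. With probability bounded below, exactly that sequence falls near the crack.

(i) Choose finitely many closed chains through a position $p_0$ whose sums have greatest common divisor $1$. Choose $\ell$ so that, with $p_0$ in the middle of $(X_t,X_t+\ell]$, these chains read only that window.

Sweep copies of the shape of $p_0$ across the window, one column at a time, and return to $p_0$. The level at $p_0$ is now within a constant of the original maximum in the window. Add duplicates until this stack is far above the rest of the window.

Next run any of the chosen chains, following each piece by $k$ duplicates, where $k$ is a fixed large multiple of $J(p_0,p_0)$. Each stack rests on the preceding one. The level at $p_0$ therefore rises by the sum of the chain, modulo $J(p_0,p_0)$. Combining chains and further duplicates realizes every sufficiently large integer rise.

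Finally, move such stacks leftward one column at a time, ending with a single piece whose leftmost reading column is $X_t$. Its maximum in (1) over right columns is the level at $p_0$ plus a constant. Its only left term comes from the unchanged height $h(X_t,t)$. If $C_0$ is large, we can choose the rise to make the two equal.

(ii) By symmetry, assume $H_t=h(X_t,t)$. Then $G_t^+\ge-M$. While $G^+<C_0$, drop a piece whose rightmost column is $X_t$. The left wins strictly, because $b_p(X_t)<b_p(X_t+1)$. Each piece raises $G^+$ by between $1$ and $M+C$. After boundedly many pieces, (i) applies with a larger $M$. ∎

Long overhangs provide a second kind of opportunity. For integers $t$ and $\rho$, let $O^+(t,\rho)$ be the event that some $t_1\in[t+\rho,t+\rho+1]$ has these properties:

- the left wins strictly every straddling piece in $(t,t_1]$;
- $-2\rho^{1/5}\le G_{t_1}^+<C_0$;
- during $[t,t_1]$, a geodesic to $(X_{t_1},t_1)$ stays at most $\rho^{0.55}$ to the left of the crack and has fresh time at least $c\rho$.

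Here $c$ is half the constant in (G4). Define $O^-$ by reflection.

**Lemma 7.** *For all sufficiently large $\rho$,*
$$\mathbb P(\text{a tie in }[t,t+\rho+3]\mid\mathcal F_t)\ge c\rho^{-4}\,\mathbb P(O^\pm(t,\rho)\mid\mathcal F_t)^2.$$

*Proof.* Work conditionally on $\mathcal F_t$, and let $F$ be the front starting at $(X_t,t)$. During $[t,t+\rho+1]$, let $\Gamma$ consist of the positions whose rightmost column lies in $[F-\rho^{0.55},F]$. Duplicates there do not move $F$. Lemma 3 applies with $A=C\rho^{1.55}$ and every $\theta\le\theta_0=\rho^{-0.78}$.

On $O^+$, the crack coincides with $F$ until $t_1$, and the duplicated pieces are left pieces. Raising left heights preserves the strict wins of the left. Hence the duplicates change neither the colors nor the right heights up to $t_1$. Each raises $G_{t_1}^+$ by at most $m_*$.

At $\theta=\theta_0$, the number of duplicates on the specified geodesic is Poisson with mean at least $c\rho^{0.22}$. With probability tending to one, they raise $G_{t_1}^+$ above $C_0$.

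Couple the duplicates monotonically in $\theta$, and divide $[0,\theta_0]$ into $\rho^2$ equal intervals. Their total expected number is at most $C\rho^{0.77}$. The probability that some interval adds two duplicates is therefore $O(\rho^{-0.46})$.

Thus, given $O^+$, with probability at least $1/2$ some grid value of $\theta$ gives $G_{t_1}^+\in[C_0,C_0+m_*]$. Let $E$ be the event that $G^+$ visits this interval during $[t,t+\rho+1]$. For one fixed grid value,
$$\mathbb P_\theta(E)\ge\frac{\mathbb P(O^+)}{2\rho^2}.$$
Apply Lemma 3 with exponent $2$, and then Lemma 6(i) at the first visit. ∎

**Proof of Theorem 2.** We show that a crack with few opportunities to close must rise at a speed greater than $f(0)$. We may take $T$ to be an integer. The constants are chosen in this order:

1. $\delta'$ small compared with $c_*$;
2. $K'$ large;
3. $\delta$ small compared with $c_*/K'$;
4. $s_0$ and $M$ large;
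5. $M'\ge M$ large.

*Step 1: four events of high probability.*

**(i) Straddling pieces.** Their counting process $Q_t$ is Poisson with constant rate. Each straddling piece writes a column adjacent to the new crack, so $H_t+CQ_t$ is nondecreasing. Outside probability $e^{-cT}$,
$$Q_T\le CT,\qquad \sum_{t=0}^{T-1}(Q_{t+1}-Q_t-K')_+\le\delta'T.\tag{6}$$

**(ii) Boxes along the crack.** For dyadic $s\in[s_0,2T)$, put
$$q^2=\max(s^{1/50},sT^{-3\varepsilon}),\qquad \delta_s=\min(s,T^\varepsilon)^{-1/100}.$$
Assign to the times in $[ks,(k+1)s)$ the box of scale $s$ centered at $(s\lfloor X_{ks}/s\rfloor,ks)$. Under (6), the crack has total variation at most $CT$. There are then at most $C^{T/s+1}$ possible sequences of boxes.

For a fixed sequence, boxes whose indices differ by a large constant are independent. Since $\delta_sq^2\ge s^{1/100}$, Lemma 2 and a union bound show that fewer than $\delta_sT/s$ boxes are bad, outside probability
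$$\exp(-cq^2\delta_sT/s)\le\exp(-cT^{1-4\varepsilon}).$$
Summing over scales, at most $\delta T$ integer times have a bad box. The box of largest scale is good, so
$$H_T\le f(0)T+o(T).\tag{7}$$

**(iii) Regular times.** Suppose an integer time is not $M$-regular. A sequence of boundedly many pieces can join an excessively high column to the crack. With conditional probability at least $c$, independent of $M$, the process $H+CQ$ thus gains at least $M-C$ in the next time unit.

By (6) and (7), its total gain is at most $CT$. For large $M$, a binomial tail bound shows that at most $\delta T$ integer times are irregular, outside a further probability $e^{-cT}$.

**(iv) Opportunities.** Divide time into epochs of length $\Lambda=\lceil T^{2\varepsilon}\rceil$. Consider integer times $t$ at least $T^\varepsilon+3$ before the end of their epoch. An *opportunity* at $t$ is either of the following:

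- $t$ is $M$-regular and $\max(G_t^+,G_t^-)<M'$;
- $O^\pm(t,\rho)$ occurs for some integer $\rho\in[\sqrt{M'}-1,T^\varepsilon]$.

An epoch involves at most $3\Lambda^2$ such events. Call it *promising* if, given the past at its start, it contains an opportunity with probability at least $\delta$. By Lemmas 6 and 7 and Jensen's inequality, a promising epoch contains a tie with conditional probability at least $c\Lambda^{-8}$.

The probability that a fraction $\delta$ of the epochs are promising but no tie occurs is therefore at most $\exp(-cT/\Lambda^9)$. By Azuma's inequality, the non-promising epochs that contain an opportunity form a fraction at most $2\delta$ of all epochs, outside probability $\exp(-cT/\Lambda)$.

Altogether we have excluded probability at most $\exp(-cT^{1-18\varepsilon})$. Work outside these events, and suppose that no tie occurs by time $T$. Call an integer time *exceptional* if any of the following holds:

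- it has a bad box or is irregular;
- its epoch contains an opportunity;
- it is within $T^\varepsilon+3$ of the end of its epoch;
- it is within $T^{1-\varepsilon/2}$ of $0$ or $T$.

There are at most $6\delta T$ exceptional times.

*Step 2: overhangs are short.* Let $t$ be non-exceptional. It is regular and offers no opportunity, so by symmetry we may assume $G_t^+\ge M'$. Let $t_1=t+r$ be the first later time at which $G^+<C_0$. Until then, the crack follows a front. We claim that $r\le T^\varepsilon$.

Otherwise, take a geodesic $\gamma$ to the column $X_{t+d}$ at time $t+d$, where $d=T^\varepsilon$. It has the left color, so $\gamma(t)\le X_t$. By (G2), $\Delta_\gamma(d)\le-u_{n+1}d$.

Repeatedly increase the scale from $d$ to $D=dT^{\varepsilon/4}$. In the box of scale comparable to $D$,
$$e(D)\le C(D^{0.51}+DT^{-3\varepsilon/2})=o(d).$$
Lemma 5(b) therefore applies at each step. After at most $4/\varepsilon$ steps, we obtain $\Delta_\gamma(d)\le-u_0d$ for some $d\in[T^{1-\varepsilon},T^{1-3\varepsilon/4}]$.

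But $\gamma$ is a $0$-geodesic, and the largest box has $e(T)=O(T^{1-3\varepsilon/2})=o(d)$. This contradicts Lemma 5(a).

*Step 3: the end of an overhang forces fast growth.* Let $D$ be the least power of two that is at least $\max(r,M')^2$. Work in the box of scale $D$ assigned to $t$. Since $D\le2T^{2\varepsilon}$, we have $q=D^{1/100}$.

Let $z_R$ be a point at time $t_1$ attaining the maximum in the definition of $G_{t_1}^+$. Following the front and using (G3) gives
$$h(X_{t_1},t_1)\ge H_t-C(r+q^2),\qquad h(z_R)\ge H_t-C(r+q^2).\tag{8}$$

We find a point $z_L$ such that geodesics to $z_R$ and $z_L$ satisfy, respectively,
$$\Delta(d_R)\ge u_{n+1}d_R,\qquad \Delta(d_L)\le-u_{n+1}d_L,\qquad cD^{1/20}\le d_R,d_L\le D.\tag{9}$$

Suppose first that $r\le\sqrt{M'}$, and take $z_L=(X_t,t)$. By (8), both $h(z_L)$ and $h(z_R)$ exceed $h(X_t+1,t)$ by at least $M'/2$. Both points are within $O(\sqrt{M'})$ of $(X_t+1,t)$. A geodesic to $z_R$ has the right color, so at time $t$ it is at or to the right of $X_t+1$. Lemma 5(c) and its mirror image give (9), with $d_R=d_L=M'/(3C_1)$.

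Suppose now that $r>\sqrt{M'}$, and take $z_L=(X_{t_1},t_1)$. Here $D\le2r^4$, so $e(r)\le Cr^{0.54}$. As in Step 2, a geodesic $\gamma$ to $z_L$ satisfies (9) with $d_L=r$.

Both $\gamma$ and the front end at $z_L$. Condition (G2) therefore keeps $\gamma$ within $2e(r)$ of the crack throughout $[t,t_1]$. Condition (G4) gives it the fresh time required in $O^+(t,\lfloor r\rfloor)$. Since this opportunity does not occur, we must have $G_{t_1}^+<-r^{1/5}$. Lemma 5(c), applied to $z_R$ and $z_L$, now gives (9) with $d_R=r^{1/5}/(2C_1)$.

For $d\ge cD^{1/20}$ we have $e(d^{3/2})=qd^{3/4}+q^2\le\kappa d$, provided $M'$ is large. Apply Lemma 5(b) with the successive replacements $d\mapsto\min(d^{3/2},D)$. After at most eight replacements, the two geodesics have
$$\Delta(D)\ge u_2D\quad\text{and}\quad\Delta(D)\le-u_2D,$$
respectively.

Put $t'=t+\lfloor\kappa D\rfloor$. The points $z_L,z_R$ are within $O(\sqrt D)$ of $(X_t,t)$ and have heights at least $H_t-O(\sqrt D)$. The crack cannot outrun the fronts in either direction. Thus $X_{t'}$ is covered by Lemma 5(d) for $z_R$ if it lies to the right of $z_R$, and by the mirror statement for $z_L$ otherwise. In both cases,
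$$H_{t'}-H_t\ge f(a_0)(t'-t)-O(D^{0.51})\ge\left(f(0)+\tfrac12c_*\right)(t'-t).\tag{10}$$

*Step 4: adding the increments.* Move from time $0$ to time $T$. From an exceptional time advance by one unit, and from any other time advance to the time $t'$ in (10). By (6), the exceptional steps lose at most $C(6\delta K'+\delta')T$ in height. Our choice of constants gives
$$H_T\ge\left(f(0)+\tfrac12c_*\right)(1-6\delta)T-C(6\delta K'+\delta')T>\left(f(0)+\tfrac14c_*\right)T.$$
This contradicts (7). The probability of no tie is therefore at most $\exp(-cT^{1-18\varepsilon})$. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

## 4. Conclusions

The percolation count of [1] has no finite limit per unit length of substrate. For odd mirror-symmetric families, $N_L/L$ grows as $(\log L)^{1+o(1)}$ whatever the complexity of the objects. This fixes the exponent of the logarithmic law in [2] at $1$ for ballistic deposition. For even families, the deposit splits into two classes that never touch, and $N_L/L$ is at least of order $L$. Percolation counts used as shape descriptors must therefore be compared at equal substrate widths, and they can be highly sensitive to digitization.

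The results have several limits. We have not removed the $o(1)$ from the exponent or obtained a limiting distribution. The upper bound requires mirror symmetry, which a chiral object satisfies if it is dropped on either face with equal probability. For a substrate with free ends, it leaves an arbitrarily slowly growing margin at each end. The order of $T_L$ for even families and for off-lattice shapes is not determined here, and the roughness descriptor of [1] is not treated.
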